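\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Existence of pulsating fronts]{Existence of Pulsating Fronts\\ in Damped Wave Equations and Gradient Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of pulsating fronts in periodic media for a class of equations without a comparison principle. The class consists of damped wave and reaction-diffusion systems with a gradient nonlinearity, in any space dimension. If a periodic state is not pinned, which is a condition on the stationary equation alone, then every other isolated periodic state is invaded by a pulsating front. Neither the period, nor the oscillation of the coefficients, nor the inertia has to be small. For scalar bistable equations it follows that a moving parabolic front in a rational direction has a hyperbolic counterpart for every inertia and every positive damping. Irrational directions are covered when the parabolic equation spreads from compactly supported data. For non-cooperative systems we give an explicit sufficient condition on the potential.
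\end{abstract}
\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{pde}
M(x)u_{tt}+B(x)u_t=\dv\big(A(x)\nabla u\big)-\nabla_uV(x,u),\qquad x\in\R^d,\ t\in\R,\ u(t,x)\in\R^m,
\end{equation}
with data that are $\Z^d$-periodic in $x$. The damping $B$ and the stiffness $A$ are positive definite. The inertia $M$ is only positive semidefinite, so \eqref{pde} may be hyperbolic, parabolic or of mixed type. Given a unit vector $e$, we look for \emph{pulsating fronts}
\begin{equation}\label{ansatz}
u(t,x)=U(x\cdot e-ct,x),\qquad U:\R\times\T\to\R^m,\quad \T=\R^d/\Z^d .
\end{equation}
Both the profile $U$ and the speed $c>0$ are unknown. The profile has to approach periodic steady states at its two ends.

For scalar parabolic equations the theory of these fronts is highly developed, see \cite{BH,W,X}. Bistable fronts were constructed in one dimension in \cite{DHZ,FZ}. In all dimensions they are due to Ducrot \cite{D} and to Giletti and Rossi \cite{GR}, who also treat multistable equations. All of this work uses the comparison principle, which fails for general systems and for general damped wave equations. The results known to us without it are of two kinds. They are perturbative, as for rapidly oscillating media and near bifurcations \cite{BM,MSU}, or they concern models of KPP type which are cooperative at the leading edge, as in \cite{AG}.

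More is known in homogeneous media. Fronts of parabolic gradient systems can be obtained from an exponentially weighted energy \cite{LMN,R}. Hadeler \cite{H} observed that a rescaling turns parabolic fronts into fronts of the damped wave equation, and Gallay and Joly \cite{GJ} proved that the bistable ones are globally stable. The rescaling has no analog in periodic media, since it changes the period. To our knowledge, even for the damped Nagumo equation on the line it has been open whether pulsating fronts exist for arbitrary periodic inertia and damping.

Our first aim is an existence theorem for \eqref{pde} which uses neither an order structure nor a small parameter. Theorem~\ref{main} shows that fronts exist unless stationary solutions obstruct them. Its hypotheses on these solutions do not involve $M$ or $B$. Our second aim is to verify the hypotheses. Theorem~\ref{scalar} extends the existence statement contained in Hadeler's relation to periodic media. Theorem~\ref{system} gives a criterion for non-cooperative systems, which appears to be new also for $M=0$. We do not address uniqueness or stability of the fronts.

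The proof works in the co-moving frame. The speed is treated as an unknown and is determined by a phase condition, as is done for second order evolution equations in \cite{BOR}. We truncate the problem and apply a continuation argument, a scheme which goes back to Berestycki, Nicolaenko and Scheurer \cite{BNS}. The bounds which that scheme takes from the maximum principle are obtained here from the energy balance. The main step is a lower bound for the speed. A slow front dissipates little energy per unit time, so at a suitable instant it is almost stationary along a whole line in direction $e$. Along this line, the absence of pinning carries the state behind the front to the region ahead of it, which is a contradiction. Two further ideas are borrowed. That damping makes the wave operator invertible with a gain of one derivative is classical for time-periodic problems \cite{Ra}; see \cite{K} for a related use with traveling waves. The passage from small dissipation to stationary limits follows \cite{GJ,GS}.

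Section~\ref{sec2} contains the setting and the main theorem. Section~\ref{sec3} contains the applications. The main theorem is proved in Appendix~\ref{app}.

\section{Pulsating fronts in a co-moving frame}\label{sec2}

\subsection{The profile equation}
The following condition is in force throughout.

\begin{assumption}\label{data}
The matrices $M,B\in L^\infty(\T,\R^{m,m})$ are symmetric with $M\ge0$ and $B\ge b>0$. The coefficient $A(x)$ is a symmetric linear map of $\R^{m,d}$, Lipschitz in $x\in\T$, with $0<a_0\le A\le a_1$. The functions $V$ and $\nabla_uV$ are continuous on $\T\times\R^m$. There are $r>2$ and $K,\alpha,C>0$ such that $V(x,u)+\frac K2|u|^2$ is convex in $u$ and
\[
V(x,u)\ge\alpha|u|^r-C,\qquad |\nabla_uV(x,u)|\le C(1+|u|^{r-1}).
\]
\end{assumption}

There is no upper bound on $r$. A \emph{periodic state} is a weak solution $q\in H^1(\T)\cap L^r(\T)$ of
\begin{equation}\label{stat}
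\dv(A\nabla q)=\nabla_uV(x,q).
\end{equation}
Its energy is $E(q)=\int_{\T}\frac12A\nabla q:\nabla q+V(x,q)\,dx$.

Let $\Omega=\R\times\T$ and $\Omega_s=(s,s+1)\times\T$, with coordinates $(\xi,x)$. We write $\|\cdot\|$ for the norm of $L^2(\T)$ and $\|\cdot\|_S$ for the norm of $L^2(S)$. Set
\[
DU=\nabla_xU+U_\xi\otimes e,\qquad D\cdot Z=\dv_xZ+Z_\xi e .
\]
The ansatz \eqref{ansatz} turns \eqref{pde} into
\begin{equation}\label{profile}
\cL_cU+\nabla_uV(x,U)=0,\qquad \cL_cU:=c^2MU_{\xi\xi}-cBU_\xi-D\cdot(A\,DU).
\end{equation}
Both equations are understood in the sense of distributions.

\begin{definition}
A pair $(U,c)$ with $c>0$ is a \emph{pulsating front in direction $e$ invading} the periodic state $p_+$, if $U$ solves \eqref{profile} and
\[
0<\|U_\xi\|_\Omega<\infty,\qquad \sup_{s\in\R}\int_{\Omega_s}|DU|^2+|U|^r<\infty,\qquad \lim_{\xi\to+\infty}\|U(\xi)-p_+\|=0 .
\]
Its \emph{wake} is the set of limit points of $U(\xi)$ in $L^2(\T)$ as $\xi\to-\infty$.
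\end{definition}

\subsection{Absence of pinning and existence of fronts}
Fix $e$ and two distinct bounded periodic states $p$ and $p_+$.

\begin{assumption}\label{isol}
The state $p_+$ is isolated in $L^2(\T)$ among the periodic states.
\end{assumption}

Let $\Lambda_e=\{z\in\Z^d:z\cdot e=0\}$. We denote by $\cU_e$ the set of $\Lambda_e$-periodic functions $v:\R^d\to\R^m$ with
\[
\sup_{y\in\R^d}\int_{B_1(y)}|\nabla v|^2+|v|^r<\infty .
\]
The next condition says that a stationary solution cannot leave $p$ in the direction $e$.

\begin{assumption}[No pinning]\label{nopin}
There are $\ell,\delta>0$ such that $v\in\cU_e$ equals $p$ in each of the following cases.
\begin{enumerate}
\item[(i)] For some $s\in\R$, $v=p$ on $\{x\cdot e<s\}$ and $v$ solves \eqref{stat} on $\{x\cdot e>s\}$.
\item[(ii)] $v$ solves \eqref{stat} on $\R^d$, and for some $y$ we have $\|v-p\|_{B_\ell(y-\sigma e)}\le\delta$ for all $\sigma\ge0$.
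\end{enumerate}
\end{assumption}

\begin{theorem}[Existence of pulsating fronts]\label{main}
Let Assumptions~\ref{data}, \ref{isol} and \ref{nopin} hold, and let $c_1>2\sqrt{a_1K}/b$. Then there is a pulsating front $(U,c)$ in direction $e$ invading $p_+$, with $0<c\le c_1$. Its wake is a nonempty compact connected set of periodic states $q$, all of which satisfy
\begin{equation}\label{wake}
E(q)\le E(p_+)-cb\,\|U_\xi\|_\Omega^2<E(p_+).
\end{equation}
In particular, if $p$ is the only periodic state of energy less than $E(p_+)$, then $\|U(\xi)-p\|\to0$ as $\xi\to-\infty$.
\end{theorem}

\begin{remark}
The state $p_+$ may be stable or unstable. If the periodic states are bounded and finite in number, the wake is a single state. Unless it is $p$, the theorem can be applied to it again. By \eqref{wake}, finitely many steps give a chain of pulsating fronts connecting $p_+$ to $p$. We make no claim on the order of their speeds.
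\end{remark}

\section{Fronts related to parabolic equations}\label{sec3}

Assumption~\ref{nopin} concerns only \eqref{stat}. It can therefore be checked by comparison arguments, although these are not available for \eqref{pde}. We use Kato's inequality and standard elliptic theory \cite[Ch.~8, 9]{GT}. In particular, a nonnegative weak subsolution of a linear equation with bounded coefficients is locally bounded in terms of its $L^2$-norm. If it vanishes on the boundary of a half-space, its extension by zero is again a subsolution.

\subsection{Scalar bistable equations}
Let $m=1$ and $f=-\partial_uV$. We relate \eqref{pde} to
\begin{equation}\label{par}
u_t=\dv(A\nabla u)+f(x,u).
\end{equation}

\begin{assumption}\label{bist}
$A$ and $f$ are smooth. At $u=0$ and $u=1$ we have $f=0$ and $f_u<0$. Moreover, $f>0$ for $u<0$ and $f<0$ for $u>1$.
\end{assumption}

We call $e$ \emph{rational} if it is a multiple of an integer vector. A periodic state $q$ is \emph{linearly unstable} if the lowest eigenvalue of $-\dv(A\nabla\cdot)-f_u(x,q)$ on $\T$ is negative.

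\begin{theorem}[From parabolic to hyperbolic fronts]\label{scalar}
Let Assumptions~\ref{data} and \ref{bist} hold, together with one of the following conditions.
\begin{enumerate}
\item[(a)] The direction $e$ is rational, and \eqref{par} has a classical solution $\Phi(x\cdot e-c_*t,x)$ with $c_*>0$, $\Phi\in C^1(\Omega)$, $\Phi_\xi<0$, and uniform limits $\Phi(-\infty)=1$, $\Phi(+\infty)=0$.
\item[(b)] The direction $e$ is arbitrary, and some solution of \eqref{par} with a continuous, compactly supported initial value $0\le u_0<1$ tends to $1$ locally uniformly.
\end{enumerate}
Then, for every $M$ and $B$ as in Assumption~\ref{data}, equation \eqref{pde} has a pulsating front in direction $e$ invading $0$. If all periodic states $0<q<1$ are linearly unstable, its wake is $\{1\}$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{main} with $p=1$ and $p_+=0$. Let $v\in\cU_e$ be a solution of \eqref{stat} on $\R^d$, or a function as in Assumption~\ref{nopin}(i). Both $(v-1)_+$ and $(-v)_+$ are subsolutions for $\dv(A\nabla\cdot)$, so $v$ is bounded and continuous. Compare the subsolution $\max(v,1)$ of \eqref{par} with solutions of $y'=\max_xf(x,y)$, and the supersolution $\min(v,0)$ with solutions of $y'=\min_xf(x,y)$. This gives $0\le v\le1$. Consequently $v$ is a stationary supersolution of \eqref{par} on all of $\R^d$, and
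\begin{equation}\label{sup}
\sup_{B_{\ell-1}(y)}(1-v)\le C\|1-v\|_{B_\ell(y)} .
\end{equation}

In case (b) take $\ell$ large and then $\delta$ small. In both cases of Assumption~\ref{nopin}, $v$ lies above a $\Z^d$-translate of $u_0$. Hence $v=1$.

In case (a) we use the subsolutions of Fife and McLeod \cite{FM}. Choose $\eta,\nu>0$ such that $f_u\le-\nu$ whenever $u$ is within $2\eta$ of $0$ or $1$. The lattice $\Lambda_e$ has full rank in $e^\perp$. So for large $\ell$ and small $\delta$, periodicity and \eqref{sup} give $v\ge1-\eta$ on a half-space $\{x\cdot e<s\}$. Let $\psi(t,x)=\Phi(x\cdot e-c_*t,x)$ and
\[
\underline u(t,x)=\psi(t-t_0+\sigma e^{-\nu t},x)-\eta e^{-\nu t}.
\]
Then
\[
\underline u_t-\dv(A\nabla\underline u)-f(x,\underline u)
=-\sigma\nu e^{-\nu t}\psi_t+\nu\eta e^{-\nu t}+f(x,\psi)-f(x,\psi-\eta e^{-\nu t}).
\]
For $t\ge0$ and $\sigma>0$ this is nonpositive where $\psi\notin[\eta,1-\eta]$. Elsewhere $\psi_t$ has a positive lower bound, so it is nonpositive for large $\sigma$. For large $t_0$ we have $\underline u(0,\cdot)\le v$. Letting $t\to\infty$ gives $v=1$. This proves Assumption~\ref{nopin}.

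All periodic states take values in $[0,1]$. If $\|q\|$ is small, then $q$ is uniformly small, and $\int_{\T}f(x,q)=0$ forces $q=0$. This is Assumption~\ref{isol}.

Finally, let $q\ne0,1$ be a periodic state, so that $0<q<1$. A minimizer $q_*$ of $E$ on $\{0\le u\le q\}$ is a periodic state \cite[Thm.~I.2.4]{S}. Suppose $q_*\ne0$. Then $0<q_*<1$, so $q_*$ is linearly unstable. Subtracting a small multiple of the positive principal eigenfunction lowers $E$ within the constraint, a contradiction. Thus $0$ is the only minimizer, and $E(q)>E(0)$. By \eqref{wake} the wake is $\{1\}$.
\end{proof}

If the parabolic front in (a) has $c_*<0$, the theorem applies after replacing $u$ by $1-u$ and $e$ by $-e$. A stationary front of \eqref{par} solves \eqref{pde} as it stands. Thus, in a rational direction of a bistable medium, a parabolic front is accompanied by a hyperbolic one whose speed has the same sign. This includes both directions for $d=1$.

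\subsection{Non-cooperative systems}
Now let $m$ be arbitrary and let $A$ be the identity. Constant unequal diffusivities are included, since they can be moved into $M$ and $B$ by rescaling the components.

\begin{theorem}[A criterion for systems]\label{system}
Let Assumption~\ref{data} hold with $A=\mathrm{id}$, and let $p$ be a bounded periodic state. Suppose that
\begin{equation}\label{radial}
z\cdot\big(\nabla_uV(x,p(x)+z)-\nabla_uV(x,p(x))\big)\ge|z|\,g(|z|),\qquad x\in\T,\ z\in\R^m .
\end{equation}
Here $g:[0,\infty)\to\R$ is locally Lipschitz, $g(0)=0$, $g(s)>0$ for small $s>0$, and $\int_0^sg>0$ for all $s>0$. Then Assumption~\ref{nopin} holds for every $e$. Hence every isolated periodic state $p_+\ne p$ is invaded by a pulsating front in every direction.
\end{theorem}

\begin{proof}
Let $v\in\cU_e$ be a solution of \eqref{stat} on $\R^d$, or a function as in Assumption~\ref{nopin}(i). Put $\rho=|v-p|$. By Assumption~\ref{data}, the left side of \eqref{radial} is at least $-K|z|^2$ for all $z$, and at least $|z|^2$ for $|z|\ge S$, with a constant $S$. By Kato's inequality $\Delta\rho\ge-K\rho$ on $\R^d$, so $v$ is bounded and continuous. In particular, all periodic states are bounded. Moreover,
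\[
\Delta\rho\ge g(\rho)\ \text{ on }\R^d,\qquad \Delta\rho\ge\rho\ \text{ on }\{\rho>S\}.
\]
Considering maxima of $\rho-\varepsilon|x|^2$ with $\varepsilon\to0$, we find $\rho\le S$. The same argument shows that $\rho=0$ if $\sup\rho$ is small.

Fix a small $\eta>0$ such that $\rho\le\eta$ implies $\rho=0$, $g(\eta)>0$, and $\int_\eta^sg>0$ for $\eta<s\le S+2$. Consider
\[
\psi''+\gamma\psi'=g(\psi),\qquad \psi(0)=\eta,\quad\psi'(0)=0 .
\]
For $\gamma=0$ the solution increases and reaches $S+1$ with positive slope. The same is then true for some $\gamma>0$; let $\psi(L_1)=S+1$. Take $L_0>(d-1)/\gamma$ and $L=L_0+L_1$. The function $\overline\rho(x)=\psi((|x|-L_0)_+)$ satisfies $\Delta\overline\rho\le g(\overline\rho)$ in $B_L$, and $\overline\rho=S+1$ on $\partial B_L$.

The set of $y$ for which $\rho<\overline\rho(\cdot-y)$ on $\overline{B_L(y)}$ is open. By the strong maximum principle it is closed. With $\ell=L+1$ and small $\delta$, it is nonempty in both cases of Assumption~\ref{nopin}. So it is $\R^d$. This gives $\rho<\eta$ and hence $\rho=0$.
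\end{proof}

\subsection{Examples}

\begin{example}[Nagumo wave equation]
Let $a$ be smooth and periodic with $0<a(x)<\frac12$, and consider
\[
M(x)u_{tt}+B(x)u_t=\Delta u+u(1-u)(u-a(x)).
\]
Condition (b) of Theorem~\ref{scalar} follows by comparison with the equation having the constant threshold $\max a$, see \cite{AW}. So $0$ is invaded by a pulsating front in every direction and every dimension. If $a$ is constant, the front connects $1$ to $0$. Indeed, the state $a$ is linearly unstable, and so is every nonconstant periodic state, since one of its partial derivatives is a sign-changing zero mode.
\end{example}

\begin{example}[A Landau potential]
Let $V=\frac12Q(x)u\cdot u-P_3(x,u)+\frac14|u|^4$, where $P_3$ is a cubic form in $u$ and all coefficients are continuous and periodic. Suppose that $Q\ge a>0$ and $3|P_3(x,u)|\le\beta|u|^3$. Then \eqref{radial} holds with $p=0$ and $g(s)=as-\beta s^2+s^3$. Theorem~\ref{system} applies whenever $2\beta^2<9a$. No sign conditions are placed on the couplings between the components.
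\end{example}

\appendix
\section{Proof of the existence theorem}\label{app}

\subsection{The truncated problem}
We replace $u$ by $u-p_+$ and $V$ by
\[
V(x,p_++u)-V(x,p_+)-\nabla_uV(x,p_+)\cdot u .
\]
The new potential is measurable in $x$ and $C^1$ in $u$, and it satisfies the convexity and growth conditions of Assumption~\ref{data}. This is all that we use. The energy $E$ changes by a constant. So from now on
\[
p_+=0,\qquad p\ne0,\qquad V(x,0)=0,\qquad\nabla_uV(x,0)=0 .
\]
We suppress the argument $x$. Constants $C$ may depend on the data, on $p$ and on $c_1$. They do not depend on $n$ or on $c\in(0,c_1]$, unless we say so.

The function $G=V+\frac K2|u|^2$ is convex and nonnegative. Let
\[
G_n(u)=\min_z\Big\{G(z)+\frac n2|u-z|^2\Big\}
\]
be its Moreau envelope, and let $J_nu$ be the minimizer. Recall from \cite{Br} that $J_n$ is $1$-Lipschitz, that $G_n$ is convex and $C^1$, and that
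\[
\nabla G_n(u)=n(u-J_nu)=\nabla G(J_nu),\qquad 0\le G_n(u)\le\min\big(G(u),\tfrac n2|u|^2\big).
\]
Since $G\ge\alpha|\cdot|^r-C$ with $r>2$, we have, for every $\Gamma>0$,
\begin{equation}\label{coerc}
G_n(u)\ge\Gamma|u|^2-C_\Gamma\quad(n\ge4\Gamma),\qquad\quad |J_nu|\le C_n(1+|u|^{2/r}).
\end{equation}
We will repeatedly use the following closure property. Let $n_j\to\infty$, let $u_j\to u$ in $L^2$ of a bounded set, and let $\int G_{n_j}(u_j)$ be bounded. Then
\begin{equation}\label{closure}
\int G(u)\le\liminf\int G_{n_j}(u_j),\qquad \nabla G_{n_j}(u_j)\rightharpoonup\nabla G(u)\ \text{ in }L^{r/(r-1)} .
\end{equation}
Indeed, $J_{n_j}u_j$ is bounded in $L^r$ and converges to $u$ in $L^2$. Both claims follow by passing to subsequences that converge almost everywhere.

Put $V_n=G_n-\frac K2|u|^2$. For $c>0$ let
\[
k=1+\frac1c,\qquad
W(\xi,u)=\begin{cases}
\nabla V(p)\cdot(u-p)+\frac k2|u-p|^2,&\xi<-n,\\
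V_n(u),&|\xi|<n,\\
\frac n2|u|^2,&\xi>n.
\end{cases}
\]
The choice of $k$ matters. As $c\to0$, the left zone imposes the value $p$, while $ck$ stays bounded. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ for $\xi\le-1$ and $\chi=0$ for $\xi\ge0$, and let $P=\chi(\xi)p(x)$. The truncated problem is
\begin{equation}\label{trunc}
\cL_cU+\nabla_uW(\xi,U)=0,\qquad w:=U-P\in H^1(\Omega).
\end{equation}

We first record an energy identity. Suppose that $U\in H^1$ and $\cL_cU=F\in L^2$ on every bounded part of $\Omega$. Then
\[
H_0[U](\xi)=\int_{\T}\frac{c^2}2MU_\xi\cdot U_\xi+\frac12A\,DU:DU-A\,DU:(U_\xi\otimes e)\,dx
\]
has a locally absolutely continuous representative, and
\begin{equation}\label{ident}
H_0[U]'=\int_{\T}(cBU_\xi+F)\cdot U_\xi\,dx .
\end{equation}
If $U$ is smooth in $\xi$, multiply by $U_\xi$ and integrate over $\T$. The general case follows by mollifying in $\xi$, which commutes with $\cL_c$.

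\begin{lemma}\label{cont}
Let $0<c_0<c_1$ and $n\ge K+2+1/c_0$. There is a set of solutions $(c,U)$ of \eqref{trunc} which is connected in $[c_0,c_1]\times C([0,n],L^2(\T))$ and contains solutions with $c=c_0$ and with $c=c_1$.
\end{lemma}

\begin{proof}
Let $c\in[c_0,c_1]$, and let $h(\xi)\ge1$ be a nondecreasing step function with finitely many jumps. Suppose that $w\in H^1(\Omega)$ solves $(\cL_c+h)w=F\in L^2(\Omega)$. Integrating \eqref{ident} over $\R$ gives
\[
c\int_\Omega Bw_\xi\cdot w_\xi+\frac12\sum_\xi\big(h(\xi+)-h(\xi-)\big)\|w(\xi)\|^2=-\int_\Omega F\cdot w_\xi .
\]
Hence $cb\|w_\xi\|_\Omega\le\|F\|_\Omega$. Testing with $w$ gives
\[
a_0\|Dw\|_\Omega^2+\|w\|_\Omega^2\le C\|w_\xi\|^2_\Omega+\|F\|_\Omega\|w\|_\Omega .
\]
Therefore
\begin{equation}\label{lin}
\|w\|_{H^1(\Omega)}\le C(c_0)\|F\|_\Omega,
\end{equation}
with a constant independent of $h$.

For constant $h$, the Fourier transform in $\xi$ leads to a quadratic pencil on $H^1(\T,\mathbb C^m)$ with the form
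\[
\int_{\T}A(\nabla z+i\tau z\otimes e):\overline{(\nabla z+i\tau z\otimes e)}+(h-c^2\tau^2M-ic\tau B)z\cdot\bar z,\qquad\tau\in\R .
\]
It is Fredholm of index zero. It is injective, by its imaginary part for $\tau\ne0$ and by its real part for $\tau=0$. Taking imaginary and real parts also gives \eqref{lin} at each frequency. So $\cL_c+h$ is onto $L^2(\Omega)$. By \eqref{lin} and the method of continuity, this extends to all $h$ as above.

Now let $h$ take the values $k\le n-K\le n$ in the three zones. Since $\nabla V_n(u)=(n-K)u-nJ_nu$ and $\cL_cp=-\nabla V(p)$, problem \eqref{trunc} reads
\begin{equation}\label{fix}
(\cL_c+h)w=\mathbf 1_{|\xi|<n}\big(nJ_n(w+P)-(n-K)P-\cL_cP\big).
\end{equation}
Here $\cL_cP$ is locally in $L^2$, because $A$ is Lipschitz.

Let $Y=L^2((-n,n)\times\T)$. Solving \eqref{fix} with $Z\in Y$ in place of $w$ on the right side, and restricting the solution, defines a map $\mathcal T:[c_0,c_1]\times Y\to Y$. It is compact by \eqref{lin} and Rellich's theorem. It is continuous, since weak limits of solutions solve the limiting linear problem, whose solution is unique. By \eqref{coerc},
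\[
\|\mathcal T(c,Z)\|_Y\le C(n,c_0)\big(1+\|Z\|_Y^{2/r}\big).
\]
So for all $c$ it maps a large closed ball into its interior. By the Leray--Schauder continuation theorem \cite{LS}, its fixed points contain a connected set meeting both $c=c_0$ and $c=c_1$. The corresponding $w$ are bounded in $H^1(\Omega)$. The claim follows, since $H^1((0,n)\times\T)$ embeds compactly into $C([0,n],L^2(\T))$.
\end{proof}

\subsection{A priori estimates}
In this subsection and the next, $U$ is any solution of \eqref{trunc} with $0<c\le c_1$. We assume $n\ge n_0$, where $n_0$ is large and independent of $c$. Put
\[
I(\xi)=\int_\xi^\infty\|U_\xi(s)\|^2ds,\qquad H(\xi)=H_0[U](\xi)+\int_{\T}W(\xi,U)\,dx .
\]

\begin{lemma}\label{energy}
For almost every $\xi>-n$,
\begin{align}
H(\xi)&\le-cb\,I(\xi),\label{Hneg}\\
2cb\,I(\xi)&\le a_1\|U_\xi(\xi)\|^2+K\,\mathbf 1_{\xi<n}\|U(\xi)\|^2 .\label{key}
\end{align}
Moreover,
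\begin{equation}\label{diss}
c^2\|U_\xi\|_\Omega^2\le C\big(c+\|w(-n)\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ident}, $H'=c\int_{\T}BU_\xi\cdot U_\xi$ in each of the three zones. Since $w\in H^1(\Omega)$, the limits of $H$ are $H(+\infty)=0$ and $H(-\infty)=\frac12\int_{\T}A\nabla p:\nabla p\ge0$. The jump of $H$ at $\xi=n$ is nonnegative, because $V_n\le\frac n2|u|^2$. This proves \eqref{Hneg}.

Completing the square gives $H_0[U]\ge-\frac{a_1}2\|U_\xi\|^2$. Together with $V_n\ge-\frac K2|u|^2$, this proves \eqref{key}.

Adding up all increments of $H$, we get
\[
cb\|U_\xi\|_\Omega^2\le H(-n-)-H(-n+)\le k\|w(-n)\|^2+C,
\]
since $V_n\ge-C$ by \eqref{coerc}. Multiplying by $c$ and using $ck=1+c$ gives \eqref{diss}.
\end{proof}

We now return to the variables $(t,x)$. A function $F$ on $\Omega$ is identified with $F(x\cdot e-ct,x)$, and $u$ denotes the function corresponding to $U$. For $z\in\Z^d$ let $Q_z=z+[0,1]^d$. For $F\ge0$,
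\begin{equation}\label{fubini}
c\int_\R\int_{Q_z}F(x\cdot e-ct,x)\,dx\,dt=\int_\Omega F .
\end{equation}
Define $\Psi$ to be $k|w|^2$, $G_n(U)+|w|^2$ and $n|w|^2$ in the left, middle and right zone, respectively. In all zones $\Psi\ge|w|^2$.

\begin{lemma}\label{local}
There is $\kappa>0$, independent of $n$ and $c$, such that for all $t_0\in\R$ and $z\in\Z^d$,
\[
\int_{t_0-1}^{t_0+1}\!\int_{Q_z}|\nabla u|^2+\Psi\ \le\ C+C\int_{t_0-2}^{t_0+2}\!\int_{\R^d}e^{-\kappa|x-z|}|u_t|^2 .
\]
\end{lemma}

\begin{proof}
We have $\nabla_uW\cdot w\ge\frac12\Psi-C$. In the outer zones this is immediate. In the middle zone, convexity gives
\[
\nabla V_n(u)\cdot(u-P)\ge G_n(u)-G(P)-Ku\cdot(u-P),
\]
and we apply \eqref{coerc} with $\Gamma=2K+4$.

Let $\omega=e^{-\kappa|x-z|}$. Let $\zeta(t)$ be a cutoff which equals $1$ for $|t-t_0|\le1$ and vanishes for $|t-t_0|\ge2$. By \eqref{fubini}, $u$ is bounded in $H^1$ of unit space-time cubes, with a bound depending on the solution. So $\zeta^2\omega w$ is an admissible test function, and
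\begin{multline*}
\iint\zeta^2\omega\,\big(A\nabla u:\nabla u+\nabla_uW\cdot w\big)
=\iint\zeta^2A\nabla u:(\omega\nabla P-w\otimes\nabla\omega)\\
+\iint\omega\,Mu_t\cdot\big(\zeta^2(u_t-P_t)+2\zeta\zeta'w\big)-\iint\zeta^2\omega\,Bu_t\cdot w .
\end{multline*}
Here $|\nabla\omega|\le\kappa\omega$, $|P_t|\le C$ and $\int\omega|\nabla P|^2dx\le C_\kappa$. Fix $\kappa$ small. By Young's inequality the right side is at most
\[
\iint\zeta^2\omega\Big(\frac{a_0}2|\nabla u|^2+\frac14|w|^2\Big)+C+C\int_{t_0-2}^{t_0+2}\!\int\omega|u_t|^2 .
\]
The first term is absorbed on the left.
\end{proof}

\begin{lemma}\label{bounds}
We have
\[
N:=\sup_s\int_{\Omega_s}|DU|^2+\Psi\le C,\qquad c^2\|U_\xi\|_\Omega^2\le C\sqrt c .
\]
\end{lemma}

\begin{proof}
The number $N$ is finite, since $w\in H^1(\Omega)$. Under \eqref{fubini}, a slab $\Omega_s$ corresponds to a time interval of length at most $C/c$. Cover it by unit intervals, sum the estimates of Lemma~\ref{local}, and use \eqref{fubini} once more for $|u_t|^2=c^2|U_\xi|^2$. With \eqref{diss} this gives
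\begin{equation}\label{N}
N\le C+Cc^2\|U_\xi\|_\Omega^2\le C+C\|w(-n)\|^2 .
\end{equation}
Next, $(Dw)e=w_\xi+(\nabla_xw)e$ and $\int_{\T}w\cdot(\nabla_xw)e=0$. Hence $\frac d{d\xi}\|w\|^2=2\int_{\T}w\cdot(Dw)e$. For each of the slabs $S=\Omega_{-n}$ and $S=\Omega_{-n-1}$ it follows that
\begin{equation}\label{trace}
\|w(-n)\|^2\le\|w\|_S^2+2\|w\|_S\|Dw\|_S,\qquad \|Dw\|_S^2\le2N+C .
\end{equation}
For $S=\Omega_{-n}$, \eqref{coerc} gives $\|w\|_S^2\le2N/\Gamma+C_\Gamma$. With a large fixed $\Gamma$, \eqref{N} and \eqref{trace} yield $N\le C$.

For $S=\Omega_{-n-1}$ we now have $\|w\|_S^2\le N/k\le Cc$. So $\|w(-n)\|^2\le C\sqrt c$, and \eqref{diss} finishes the proof.
\end{proof}

\subsection{Bounds for the speed}
The phase condition is $\Theta(U)=\delta_0$, where
\[
\Theta(U)=\max_{0\le\xi\le n}\|U(\xi)\| .
\]
By Assumption~\ref{isol} we can fix $\delta_0>0$ such that
\begin{equation}\label{delta0}
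6(3+\sqrt d)\,\delta_0^2\le\|p\|^2,\qquad\text{and no periodic state satisfies }0<\|q\|\le\delta_0 .
\end{equation}

\begin{lemma}[Large speed]\label{fast}
For all large $n$, every solution of \eqref{trunc} with $c=c_1$ has $\Theta(U)<\delta_0$.
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{K/a_1}$, so that $c_1b>2a_1\lambda$. For $\xi>n$, \eqref{key} gives $I'\le-4\lambda I$. Hence $I(\xi)$ and $\|U(\xi)\|^2$ are $O(e^{-4\lambda\xi})$ as $\xi\to\infty$, and the integrals below are finite.

Put $\varphi=e^{2\lambda(\xi+n)}$ and $X=\int_{-n}^\infty\varphi\|U_\xi\|^2$. Integration by parts gives
\[
X=I(-n)+2\lambda\int_{-n}^\infty\varphi I,\qquad \int_{-n}^\infty\varphi\|U\|^2\le\frac X{\lambda^2}.
\]
Multiplying \eqref{key} by $\varphi$ and integrating, we obtain
\[
\frac{c_1b}\lambda\big(X-I(-n)\big)\le2a_1X .
\]
Thus $X\le CI(-n)\le C$ by Lemma~\ref{bounds}. For $\xi\ge0$ we conclude that $\|U(\xi)\|\le\int_\xi^\infty\|U_\xi\|\le Ce^{-\lambda n}$.
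\end{proof}

\begin{lemma}[Small speed]\label{slow}
There is $c_0\in(0,c_1)$ such that, for all large $n$, every solution of \eqref{trunc} with $c=c_0$ has $\Theta(U)>\delta_0$.
\end{lemma}

\begin{proof}
Otherwise there are $c_j\to0$, $n_j\to\infty$ and solutions $U_j$ with $\Theta(U_j)\le\delta_0$. Let $u_j$ be the corresponding functions of $(t,x)$.

\emph{Step 1: choice of a time.} Put
\[
R_j(t_0)=\int_{t_0-2}^{t_0+2}\!\int_{\R^d}e^{-\kappa\dist(x,\R e)}|\partial_tu_j|^2 .
\]
We average over $t_0\in(0,1/c_j)$. For the times involved and $x\in Q_z$, the variable $\xi=x\cdot e-c_jt$ satisfies $|\xi-z\cdot e|\le C$. Moreover,
\[
\sup_\xi\sum_{z\in\Z^d,\ |z\cdot e-\xi|\le C}e^{-\kappa\dist(z,\R e)}<\infty .
\]
So by \eqref{fubini} and Lemma~\ref{bounds}, the average of $R_j$ is at most $Cc_j^2\|\partial_\xi U_j\|_\Omega^2\le C\sqrt{c_j}$.

Fix $z_*\in\Z^d$ with $z_*\cdot e\ge2+\sqrt d$. For large $j$, $x\in Q_{z_*}$ and $-1<t<1+1/c_j$, the variable $\xi$ stays in a subinterval of $[0,n_j]$ of length $3+\sqrt d$. Hence the average of $\int_{t_0-1}^{t_0+1}\int_{Q_{z_*}}|u_j|^2$ is at most $2(3+\sqrt d)\delta_0^2\le\frac13\|p\|^2$.

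By Chebyshev's inequality there are times $t_j\in(0,1/c_j)$ with
\begin{equation}\label{time}
R_j(t_j)\to0,\qquad\int_{t_j-1}^{t_j+1}\!\int_{Q_{z_*}}|u_j|^2\le\|p\|^2 .
\end{equation}

\emph{Step 2: limits along the line.} Let $\sigma_j\le0$ be any sequence. Choose $z_j\in\Z^d$ with $|\sigma_je-z_j|\le\sqrt d$, and set
\[
v_j(t,x)=u_j(t_j+t,z_j+x),\qquad|t|<1 .
\]
For fixed $z$ we have $e^{-\kappa|x-z_j-z|}\le C_ze^{-\kappa\dist(x,\R e)}$. So Lemma~\ref{local} and \eqref{time} give
\[
\limsup_{j\to\infty}\int_{t_j-1}^{t_j+1}\!\int_{Q_{z_j+z}}|\nabla u_j|^2+\Psi\le C,
\]
with $C$ independent of $z$. Also $\partial_tv_j\to0$ in $L^2$ on bounded sets. Hence a subsequence of $v_j$ converges, weakly in $H^1$ and strongly in $L^2$ on bounded sets, to a function $v(x)$. It is $\Lambda_e$-periodic, since every $u_j$ is.

We may assume that $-n_j+c_jt_j-z_j\cdot e\to s\in[-\infty,\infty]$. The right zone moves off to $+\infty$. On $\{x\cdot e<s\}$ we have $v=p$, because $k\to\infty$. On $\{x\cdot e>s\}$, property \eqref{closure} shows that $v$ solves \eqref{stat} and is uniformly locally in $L^r$. Thus $v\in\cU_e$. If $s=+\infty$, then $v=p$. If $s$ is finite, then $v=p$ by Assumption~\ref{nopin}(i). If $s=-\infty$, then $v$ solves \eqref{stat} on $\R^d$.

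\emph{Step 3: propagation of the state $p$.} Define
\[
g_j(\sigma)^2=\frac12\int_{t_j-1}^{t_j+1}\!\int_{B_\ell(\sigma e)}|u_j-p|^2,\qquad g_j\ge0 .
\]
The function $g_j$ is continuous. It tends to $0$ as $\sigma\to-\infty$, by \eqref{fubini} and $U_j-P\in L^2(\Omega)$. Let $\sigma_j$ be the smallest $\sigma\le0$ with $g_j(\sigma)=\delta$, and let $\sigma_j=0$ if there is none.

Apply Step 2 to this sequence, assuming also that $\sigma_je-z_j\to y$. The limit satisfies $\|v-p\|_{B_\ell(y-\sigma e)}\le\delta$ for all $\sigma\ge0$. By Assumption~\ref{nopin}(ii), $v=p$ also in the case $s=-\infty$. Hence $g_j(\sigma_j)\to0$ along the subsequence, which forces $\sigma_j=0$ for large $j$. Then $z_j$ is bounded, and $u_j(t_j+\cdot,\cdot)\to p$ in $L^2((-1,1)\times Q_{z_*})$. So the last integral in \eqref{time} tends to $2\|p\|^2$. This contradicts \eqref{time}, since $p\neq0$.
\end{proof}

\subsection{Removal of the truncation}
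By Lemmas~\ref{cont}, \ref{fast} and \ref{slow}, for every large $n$ there is a solution $(c_n,U_n)$ of \eqref{trunc} with $c_0\le c_n\le c_1$ and $\Theta(U_n)=\delta_0$. Choose $s_n\in[0,n]$ with $\|U_n(s_n)\|=\delta_0$. By Lemma~\ref{bounds},
\begin{equation}\label{unif}
\|\partial_\xi U_n\|_\Omega\le C(c_0),\qquad\sup_{-n\le s\le n-1}\Big(\|U_n\|_{H^1(\Omega_s)}+\int_{\Omega_s}G_n(U_n)\Big)\le C(c_0).
\end{equation}
We pass to subsequences without further notice, and assume $c_n\to c$.

Let $\mathcal J$ be a bounded interval with $\sigma_n+\mathcal J\subset[-n,n]$. By \eqref{unif} and \eqref{closure}, $U_n(\sigma_n+\cdot)$ converges, weakly in $H^1$ and strongly in $C(\overline{\mathcal J},L^2(\T))$, to a solution of \eqref{profile}. If $\int_{\sigma_n+\mathcal J}\|\partial_\xi U_n\|^2\to0$, the limit is a periodic state.

\emph{The points $s_n$ are bounded.} Suppose that $s_n\to\infty$. By \eqref{unif} there are $\sigma_n\in[0,s_n-2]$ with $\int_{\sigma_n}^{\sigma_n+1}\|\partial_\xi U_n\|^2\to0$. On these intervals the limit is a periodic state of norm at most $\delta_0$. It is zero by \eqref{delta0}. Integrating \eqref{key} over $(\sigma_n,\sigma_n+1)$ now gives
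\[
\int_{\sigma_n+1}^\infty\|\partial_\xi U_n\|^2\to0 .
\]
So the limit on the intervals $(s_n-1,s_n)$ is a periodic state as well. Its norm is $\delta_0$, which contradicts \eqref{delta0}.

\emph{The front.} We may thus assume $s_n\to s_*$. Let $U$ be the limit of $U_n$ on bounded intervals. It solves \eqref{profile} on $\Omega$. It satisfies $U_\xi\in L^2(\Omega)$, and it is bounded in $H^1(\Omega_s)\cap L^r(\Omega_s)$ uniformly in $s$. Moreover,
\[
\|U(\xi)\|\le\delta_0\quad(\xi\ge0),\qquad\|U(s_*)\|=\delta_0 .
\]
By \eqref{delta0}, $U$ is not a periodic state, so $U_\xi\ne0$.

The translates of $U$ are relatively compact in $C([0,1],L^2(\T))$. Since $U_\xi\in L^2(\Omega)$, their limits at $\pm\infty$ are periodic states. At $+\infty$ the only possible limit is $0$, again by \eqref{delta0}. So $(U,c)$ is a pulsating front invading $0$. Its wake is the limit set of a continuous, relatively compact curve. It is therefore nonempty, compact and connected.

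\emph{The energy of the wake.} We may assume that the measures $\|\partial_\xi U_n\|^2d\xi$ converge vaguely to a finite measure $\mu$ on $\R$. Integrate \eqref{Hneg} over $(s,s+1)$. Drop the term containing $M$, and estimate the mixed term of $H_0$ by \eqref{unif}. This gives
\[
\int_{\Omega_s}\frac12A\,DU_n:DU_n+V_n(U_n)\le-c_nb\int_{s+1}^\infty\|\partial_\xi U_n\|^2+C(c_0)\,\|\partial_\xi U_n\|_{\Omega_s}.
\]
By \eqref{closure} and weak lower semicontinuity,
\[
\int_{\Omega_s}\frac12A\,DU:DU+V(U)\le-cb\int_{s+1}^\infty\|U_\xi\|^2+C(c_0)\,\mu([s,s+1])^{1/2}.
\]
Let $q$ belong to the wake, and let $s\to-\infty$ along a sequence with $U(s)\to q$. Then $U(s+\cdot)\to q$ weakly in $H^1(\Omega_0)$ and strongly in $L^2(\Omega_0)$, while $\mu([s,s+1])\to0$. Lower semicontinuity and Fatou's lemma yield $E(q)\le-cb\|U_\xi\|_\Omega^2$. This is \eqref{wake}, and Theorem~\ref{main} is proved. \qed

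\begin{thebibliography}{99}
\bibitem{AG} M.~Alfaro and Q.~Griette. Pulsating fronts for Fisher--KPP systems with mutations as models in evolutionary epidemiology. \emph{Nonlinear Anal. Real World Appl.}, 42:255--289, 2018.
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.}, 30:33--76, 1978.
\bibitem{BH} H.~Berestycki and F.~Hamel. Front propagation in periodic excitable media. \emph{Comm. Pure Appl. Math.}, 55:949--1032, 2002.
\bibitem{BNS} H.~Berestycki, B.~Nicolaenko, and B.~Scheurer. Traveling wave solutions to combustion models and their singular limits. \emph{SIAM J. Math. Anal.}, 16:1207--1242, 1985.
\bibitem{BOR} W.-J. Beyn, D.~Otten, and J.~Rottmann-Matthes. Computation and stability of traveling waves in second order evolution equations. arXiv:1606.08844.
\bibitem{BM} A.~Boden and K.~Matthies. Existence and homogenisation of travelling waves bifurcating from resonances of reaction-diffusion equations in periodic media. \emph{J. Dynam. Differential Equations}, 26:405--459, 2014.
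\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{DHZ} W.~Ding, F.~Hamel, and X.-Q. Zhao. Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat. \emph{Indiana Univ. Math. J.}, 66:1189--1265, 2017.
\bibitem{D} A.~Ducrot. A multi-dimensional bistable nonlinear diffusion equation in a periodic medium. \emph{Math. Ann.}, 366:783--818, 2016.
\bibitem{FZ} J.~Fang and X.-Q. Zhao. Bistable traveling waves for monotone semiflows with applications. \emph{J. Eur. Math. Soc.}, 17:2243--2288, 2015.
\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.}, 65:335--361, 1977.
\bibitem{GJ} T.~Gallay and R.~Joly. Global stability of travelling fronts for a damped wave equation with bistable nonlinearity. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42:103--140, 2009.
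\bibitem{GS} T.~Gallay and S.~Slijep\v{c}evi\'c. Energy flow in extended gradient partial differential equations. \emph{J. Dynam. Differential Equations}, 13:757--789, 2001.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GR} T.~Giletti and L.~Rossi. Pulsating solutions for multidimensional bistable and multistable equations. \emph{Math. Ann.}, 378:1555--1611, 2020.
\bibitem{H} K.~P. Hadeler. Hyperbolic travelling fronts. \emph{Proc. Edinburgh Math. Soc. (2)}, 31:89--97, 1988.
\bibitem{K} G.~Katriel. Existence of travelling waves in discrete sine-Gordon rings. \emph{SIAM J. Math. Anal.}, 36:1434--1443, 2005.
\bibitem{LS} J.~Leray and J.~Schauder. Topologie et \'equations fonctionnelles. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (3)}, 51:45--78, 1934.
\bibitem{LMN} M.~Lucia, C.~B. Muratov, and M.~Novaga. Existence of traveling waves of invasion for Ginzburg--Landau-type problems in infinite cylinders. \emph{Arch. Ration. Mech. Anal.}, 188:475--508, 2008.
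\bibitem{MSU} K.~Matthies, G.~Schneider, and H.~Uecker. Exponential averaging for traveling wave solutions in rapidly varying periodic media. \emph{Math. Nachr.}, 280:408--422, 2007.
\bibitem{Ra} P.~H. Rabinowitz. Periodic solutions of nonlinear hyperbolic partial differential equations. \emph{Comm. Pure Appl. Math.}, 20:145--205, 1967.
\bibitem{R} E.~Risler. Global convergence toward traveling fronts in nonlinear parabolic systems with a gradient structure. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 25:381--424, 2008.
\bibitem{S} M.~Struwe. \emph{Variational Methods}. Springer, fourth edition, 2008.
\bibitem{W} H.~F. Weinberger. On spreading speeds and traveling waves for growth and migration models in a periodic habitat. \emph{J. Math. Biol.}, 45:511--548, 2002.
\bibitem{X} J.~Xin. Front propagation in heterogeneous media. \emph{SIAM Rev.}, 42:161--230, 2000.
\end{thebibliography}
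\end{document}
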